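\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[Periodic contact forms in every dimension]{Infinitely many periodic contact forms with constant Tanaka--Webster scalar curvature in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

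\begin{document}

\begin{abstract}
Let $M$ be a compact strictly pseudoconvex CR manifold with positive CR Yamabe constant. We show that its universal cover carries infinitely many non-homothetic complete contact forms with constant Tanaka--Webster scalar curvature if $\pi_1(M)$ has infinite profinite completion. If $M$ is three-dimensional or spherical, it is enough that $\pi_1(M)$ be infinite. This removes both low-dimensional hypotheses from a theorem of Case and Takeuchi. In dimension three, where CR Yamabe minimizers need not exist, we construct solutions of uniformly bounded volume on cyclic covers. In dimension five, we show that the developing map of a spherical $M$ is always injective. As a consequence, every compact strictly pseudoconvex CR manifold of dimension at least five has a CR Yamabe minimizer.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in conformal geometry is how many complete metrics of constant scalar curvature a non-compact conformal manifold can carry. Bettiol and Piccione~\cite{BP} found infinitely many on the universal cover of a closed manifold whose Yamabe constant is positive and whose fundamental group has infinite profinite completion. Andrade, Case, Piccione, and Wei~\cite{ACPW} showed that infinitely many of these metrics are non-homothetic. The metrics are lifts of Yamabe minimizers on larger and larger finite covers.

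In CR geometry, the existence of minimizers is more delicate. Let $M$ be a compact, connected, strictly pseudoconvex CR manifold of dimension $2n+1$; we omit the CR structure from the notation. Its \emph{CR Yamabe constant} is
\[
 Y(M) := \inf_\theta\, \Vol_\theta(M)^{-n/(n+1)} \int_M R_\theta \vol_\theta ,
\]
where $\theta$ runs over the contact forms, $R_\theta$ is the Tanaka--Webster scalar curvature, and $\vol_\theta = \theta\wedge(d\theta)^n$. Put $Y_n := Y(S^{2n+1})$. Jerison and Lee~\cite{JL87,JL88,JL89} found a minimizer when $n\ge2$ and $M$ is not spherical. The spherical case with $Y(M)>0$ was treated by Cheng, Chiu, and Yang~\cite{CCY} for $n\ge3$. For $n=2$ it is known under an integrability condition on a Green's function~\cite{CCY} or a spin condition~\cite{CC}; Cheng's recent survey~\cite{Cheng} records that this case is incomplete. For $n=1$, a minimizer exists if $M$ is embeddable~\cite{CMY17,Tak}, but not in general~\cite{CMY23}. Gamara and Yacoub~\cite{Gam,GY} showed that a contact form with constant $R_\theta$, not necessarily a minimizer, exists in all cases left open by Jerison and Lee.

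We turn to the universal cover $\wM$. Contact forms $\theta_1,\theta_2$ on $\wM$ are \emph{homothetic} if a CR automorphism pulls $\theta_1$ back to a constant multiple of $\theta_2$. Let $\cM(\wM)$ be the set of homothety classes of complete contact forms with constant Tanaka--Webster scalar curvature. We call a contact form on $\wM$ \emph{periodic} if it is invariant under a finite-index subgroup of $\pi_1(M)$. Periodic contact forms are complete.

Infinite families of complete solutions on particular domains of the sphere were obtained by Afeltra~\cite{Afe} and by Guidi, Maalaoui, and Martino~\cite{GMM}. The general result closest to ours is due to Case and Takeuchi~\cite[Theorem~1.1]{CT}. They proved that $\#\cM(\wM)=\infty$ if $Y(M)>0$, the group $\pi_1(M)$ has infinite profinite completion, and the following two conditions hold:
\begin{itemize}
\item[(a)] if $\dim M=3$, then every finite cover of $M$ is embeddable;
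\item[(b)] if $\dim M=5$ and $M$ is spherical, then the developing map $\wM\to S^5$ is injective.
\end{itemize}
These conditions provide minimizers on all finite covers. Our main result is that neither is needed.

\begin{theorem}\label{thm:main}
Let $M$ be a compact, connected, strictly pseudoconvex CR manifold with $Y(M)>0$. Suppose that either
\begin{itemize}
\item[(i)] $\pi_1(M)$ has infinite profinite completion, or
\item[(ii)] $\pi_1(M)$ is infinite, and $M$ is three-dimensional or spherical.
\end{itemize}
Then $\wM$ admits infinitely many pairwise non-homothetic periodic contact forms with Tanaka--Webster scalar curvature $1$. In particular, $\#\cM(\wM)=\infty$.
\end{theorem}

For periodic contact forms the hypothesis $Y(M)>0$ is necessary; see Corollary~\ref{cor:dichotomy}. For non-spherical manifolds of dimension at least five, Theorem~\ref{thm:main} is the theorem of~\cite{CT}, and we do not know whether (i) can be weakened there.

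The two conditions are removed in different ways. Condition (a) can fail, and then minimizers may be unavailable. Gamara's theorem alone is no substitute, since the solution it gives on a cover might be the lift of one on $M$. We prove an existence theorem with a volume bound independent of the cover. A \emph{lift} of a surface $V\subset M$ to a cover $M'$ is a surface in $M'$ that projects diffeomorphically onto $V$.

\begin{theorem}\label{thm:three}
Let $M$ be a compact, connected, strictly pseudoconvex CR three-manifold with $Y(M)>0$, and let $V\subset M$ be a closed, connected, two-sided embedded surface. There is a constant $C$ with the following property. If $M'$ is a finite connected cover of $M$ in which $V$ has a non-separating lift, then $M'$ admits a contact form $\theta'$ with $R_{\theta'}=1$ and $\Vol_{\theta'}(M')\le C$.
\end{theorem}

Condition (b), on the other hand, always holds.

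\begin{theorem}\label{thm:five}
Let $M$ be a compact, connected, spherical CR five-manifold with $Y(M)>0$. Then its developing map is injective.
\end{theorem}

\begin{corollary}\label{cor:minimizer}
Every compact, connected, strictly pseudoconvex CR manifold $M$ of dimension $2n+1\ge5$ admits a CR Yamabe minimizer. Moreover, $Y(M)<Y_n$ unless $M$ is CR diffeomorphic to $S^{2n+1}$.
\end{corollary}

The proof of Theorem~\ref{thm:three} rests on the barycenter method of Bahri and Coron~\cite{BC}, which was brought to CR geometry in~\cite{Gam,GY}. The idea of placing many bubbles on a low-dimensional cycle goes back to Bahri and Brezis~\cite{BB}. We support the test functions in a fixed neighborhood of $V$, so the estimates do not depend on the cover. We also add the squares of the bubbles rather than the bubbles themselves. Since $V$ is covered by $O(r^{-3})$ Carnot--Carath\'eodory balls of radius $r$, an elementary estimate then gives the required drop in energy, with no expansion of the Green's function.

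Theorem~\ref{thm:five} depends on the injectivity theorem of Cheng, Chiu, and Yang, a CR version of a theorem of Schoen and Yau~\cite{SY}. Our contribution is that its integrability hypothesis is automatic. The last step, from bounded volume to non-homothety on $\wM$, is the argument of~\cite{ACPW,CT}.

In Section~\ref{sec:CR} we collect the facts from CR geometry that we use. Section~\ref{sec:five} contains the proofs of Theorem~\ref{thm:five} and Corollary~\ref{cor:minimizer}. In Section~\ref{sec:bary} we study barycenter spaces and construct the test functions, and in Section~\ref{sec:three} we prove Theorem~\ref{thm:three}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:app} gives two applications.

\section{CR geometry}\label{sec:CR}

\subsection{The CR Yamabe equation}
Let $M$ be compact with contact form $\theta$ and contact distribution $HM$. Let $\Delta_b$ be the non-negative sub-Laplacian, and normalize the horizontal norm $|du|$ by $\int u\Delta_bu=\int|du|^2$. Integrals are taken against $\vol_\theta$. Set
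\[
 L := (2+2/n)\Delta_b+R_\theta,\qquad E(u,v):=\int uLv,\qquad E(u):=E(u,u).
\]
The contact form $u^{2/n}\theta$ has scalar curvature $1$ exactly when $Lu=u^{1+2/n}$, and its volume is $\int u^{2+2/n}$. The sign of $Y(M)$ is that of the first eigenvalue of $L$, and so it is unchanged on finite covers. When $Y(M)>0$ we always choose $\theta$ with $R_\theta>0$, and we use its lift on every cover.

With this choice, $E$ is an inner product on the Folland--Stein space $\cS(M)$ of $L^2$ functions with horizontal derivatives in $L^2$. This space embeds continuously in $L^{2+2/n}$ and compactly in $L^2$. A non-negative weak solution of $Lu=u^{1+2/n}$ is smooth, and it is either positive or zero. For these facts see~\cite{JL87}.

\begin{theorem}[Jerison--Lee~\cite{JL87,JL88,JL89}]\label{thm:JL}
Let $M$ be compact, connected, and strictly pseudoconvex. Then $Y(M)\le Y_n$. A minimizer exists if $Y(M)<Y_n$, and the standard contact form is a minimizer on $S^{2n+1}$. If $n\ge2$ and $M$ is not spherical, then $Y(M)<Y_n$.
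\end{theorem}

\subsection{The Heisenberg group}
On $\HH^3=\mathbb{R}\times\mathbb{C}$ we use
\[
 \theta_0 = dt+i(z\,d\bar z-\bar z\,dz),\qquad Z=\partial_z+i\bar z\,\partial_t,\qquad \rho=(t^2+|z|^4)^{1/4}.
\]
Let $X_1,X_2$ be the real and imaginary parts of $Z$. A subscript $0$ refers to $\theta_0$, and $\cS(\HH^3)\subset L^4$ is the completion of $C_c^\infty$ with respect to $E_0$. For a suitable constant $c_0>0$, the functions
\[
 U_\mu := c_0\,\mu\,\bigl(t^2+(\mu^2+|z|^2)^2\bigr)^{-1/2}\qquad(\mu>0)
\]
solve $L_0U_\mu=U_\mu^3$. By~\cite{JL88}, every non-zero non-negative solution $w\in\cS(\HH^3)$ of this equation is a left translate of some $U_\mu$, and
\begin{equation}\label{eq:quantum}
 E_0(w)=\int w^4=Y_1^2 .
\end{equation}
Direct computation shows that $U_\mu$ is comparable to $\mu(\mu+\rho)^{-2}$ and that $|dU_\mu|_0\le C\mu(\mu+\rho)^{-3}$.

\subsection{Darboux charts}
Let $\dim M=3$. Identify $H_xM$ with $\mathbb{C}$ by a complex linear map taking $d\theta|_{H_xM}$ to $2i\,dz\wedge d\bar z$. This identifies $\mathbb{R}\times H_xM$ with $\HH^3$, uniquely up to a rotation of $z$.

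\begin{lemma}\label{lem:chart}
There are $\rho_0>0$ and embeddings $\kappa_x\colon\{\rho<\rho_0\}\subset\mathbb{R}\times H_xM\to M$, smooth in $x\in M$, such that $\kappa_x(0)=x$ and $\kappa_x^*\theta=\theta_0$. In these charts, uniformly in $x$,
\begin{equation}\label{eq:metric}
 |dv|^2=|dv|_0^2+\sum_{a,b}\bigl(l_x^{ab}(z)+O(\rho^2)\bigr)X_av\,X_bv ,
\end{equation}
where the $l_x^{ab}$ are real linear functions of $z$.
\end{lemma}

\begin{proof}
Restrict the exponential map of a Riemannian metric to $H_xM$. Near $0$ it is transverse to the Reeb field, so it pulls $d\theta$ back to an area form, which equals $d\theta|_{H_xM}$ at $0$. Moser's argument with radial primitives corrects it to a map $\psi_x$ with the same $1$-jet at $0$ such that $\psi_x^*d\theta$ is the constant form $d\theta|_{H_xM}$. Then $\psi_x^*\theta-\theta_0|_{t=0}=dh_x$ for a unique $h_x$ with $h_x(0)=0$. Let $\kappa_x(t,z)$ be the image of $\psi_x(z)$ under the Reeb flow at time $t-h_x(z)$. Then $\kappa_x^*\theta=\theta_0$. No choices were made, so $\kappa_x$ is smooth in $x$. The two Levi forms agree at the origin, and \eqref{eq:metric} follows from Taylor's theorem because $t=O(\rho^2)$.
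\end{proof}

Let $d$ be the Carnot--Carath\'eodory distance. By the lemma, $d(x,\kappa_x(\xi))$ is uniformly comparable to $\rho(\xi)$ near the origin, and small $d$-balls of radius $r$ have volume at least $cr^4$.

\subsection{Schoen's theorem}
We need two facts about CR automorphisms.

\begin{theorem}[Schoen~\cite{Sch}]\label{thm:schoen}
The CR automorphism group of a connected strictly pseudoconvex CR manifold, with the compact-open topology, acts properly unless the manifold is CR diffeomorphic to the sphere or to the Heisenberg group.
\end{theorem}

\begin{lemma}[{\cite[Section~2.5]{CT}}]\label{lem:nil}
If $M$ is compact and $\wM$ is CR diffeomorphic to the Heisenberg group, then $Y(M)=0$.
\end{lemma}

\section{CR Yamabe problem on spherical manifolds}\label{sec:five}

In this section $M$ is compact, connected, and spherical, with $R_\theta>0$. We write $\Gamma=\pi_1(M)$ and let $\Phi\colon\wM\to S^{2n+1}$ be the developing map. If $\Gamma$ is finite, then $\Phi$ is a covering map and hence a diffeomorphism.

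\subsection{Integrability of the Green's function}
Suppose that $\Gamma$ is infinite, and fix $o\in\wM$. The minimal Green's function $G$ of $L$ with pole $o$ is the increasing limit of the Dirichlet Green's functions $G_k$ of an exhaustion $(\Omega_k)$ of $\wM$. Following~\cite{CCY}, let $s(M)$ be the infimum of those $s$ for which $G^s$ is integrable outside a neighborhood of $o$.

\begin{theorem}[{Cheng--Chiu--Yang~\cite[Theorem~A]{CCY}}]\label{thm:CCY}
The map $\Phi$ is injective if $n\ge3$, or if $n=2$ and $s(M)<1$.
\end{theorem}

The bound $s(M)\le1$ is proved in~\cite[Theorem~3.5]{CCY}. We show that it is always strict.

\begin{proposition}\label{prop:s}
One has $s(M)<1$.
\end{proposition}

\begin{proof}
Let $|\gamma|$ be a word length on the finitely generated group $\Gamma$. Choose $0\le\chi\in C_c^\infty(\wM)$ with $\sum_\gamma\chi\circ\gamma^{-1}=1$, and set $r:=\sum_\gamma|\gamma|\,\chi\circ\gamma^{-1}$. On $\gamma(\supp\chi)$ we have
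\[
 r-|\gamma|=\sum_{\beta}\bigl(|\gamma\beta|-|\gamma|\bigr)\,\chi\circ(\gamma\beta)^{-1},
\]
where $\beta$ runs over a finite set independent of $\gamma$. Hence $r-|\gamma|$, $|dr|$, and $\Delta_br$ are bounded there, uniformly in $\gamma$. Since $\Gamma$ grows at most exponentially, $\int_{\wM}e^{-Ar}<\infty$ for all large $A$. Since $\inf R_\theta>0$, there are $\eps,c>0$ such that $h:=e^{\eps r}$ satisfies
\[
 Lh=\bigl(R_\theta+(2+2/n)(\eps\Delta_br-\eps^2|dr|^2)\bigr)h\ge ch .
\]
Let $h_k$ solve $Lh_k=Lh$ in $\Omega_k$ with zero boundary values. The maximum principle gives $h_k\le h$, and so
\[
 c\int_{\Omega_k}G_kh\le\int_{\Omega_k}G_k\,Lh=h_k(o)\le h(o).
\]
Thus $\int_{\wM}Gh<\infty$ by monotone convergence. For $0<s<1$, H\"older's inequality gives
\[
 \int_{\wM}G^s\le\Bigl(\int_{\wM}Gh\Bigr)^s\Bigl(\int_{\wM}e^{-\eps sr/(1-s)}\Bigr)^{1-s},
\]
and the right side is finite when $s$ is close to $1$.
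\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The case of finite $\Gamma$ was noted above. Otherwise, combine Theorem~\ref{thm:CCY} and Proposition~\ref{prop:s}.
\end{proof}

\subsection{Existence of minimizers}
Injectivity of $\Phi$ is known to give $Y(M)<Y_n$ by way of the positivity of the CR mass; see~\cite[Corollary~C]{CCY} and the remark following it. We include a direct proof, adapted from Aubin's lemma on finite covers~\cite{Aub}.

\begin{proposition}\label{prop:aubin}
If $\Phi$ is injective and $\Gamma$ is non-trivial, then $Y(M)<Y_n$.
\end{proposition}

\begin{proof}
Put $q:=1+2/n$. The standard contact form on the sphere with scalar curvature $1$ has volume $Y_n^{n+1}$. Write its pull-back by $\Phi$ as $w^{2/n}\theta$. Then each $w_\gamma:=w\circ\gamma$ solves $Lw_\gamma=w_\gamma^q$. The function $u:=(\sum_\gamma w_\gamma^{q+1})^{1/(q+1)}$ descends to $M$, and injectivity gives
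\[
 \int_Mu^{q+1}=\int_{\wM}w^{q+1}\le Y_n^{n+1}.
\]
For a finite non-empty $A\subset\Gamma$, define $u_A$ by summing over $A$ only. The $\ell^{q+1}$ norm is convex and homogeneous of degree one, so
\[
 Lu_A\le u_A^{-q}\sum_{\gamma\in A}w_\gamma^q\,Lw_\gamma=u_A^{-q}\sum_{\gamma\in A}w_\gamma^{2q}\le u_A^q\le u^q .
\]
Testing against $\chi^2u_A$ for cutoff functions $\chi$ bounds the horizontal derivatives of $u_A$ in $L^2_{\mathrm{loc}}$, uniformly in $A$. Letting $A$ exhaust $\Gamma$, we find that $u\in\cS(M)$ and that $Lu\le u^{-q}\sum_\gamma w_\gamma^{2q}$ weakly. The right side is strictly less than $u^q$ almost everywhere, since $2q>q+1$ and the sum has at least two terms. Hence $E(u)<\int_Mu^{q+1}$, and
\[
 Y(M)\le E(u)\Bigl(\int_Mu^{q+1}\Bigr)^{-n/(n+1)}<\Bigl(\int_Mu^{q+1}\Bigr)^{1/(n+1)}\le Y_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimizer}]
By Theorem~\ref{thm:JL}, it suffices to prove $Y(M)<Y_n$ when $M$ is spherical, $Y(M)>0$, and $M$ is not the sphere. Then $\Gamma$ is non-trivial, and $\Phi$ is injective by Theorems~\ref{thm:CCY} and~\ref{thm:five}. Now apply Proposition~\ref{prop:aubin}.
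\end{proof}

\section{Barycenter spaces}\label{sec:bary}

In this section and the next, $M$, $V$, and $M'$ are as in Theorem~\ref{thm:three}. We identify $V$ with its non-separating lift. A fixed tubular neighborhood $N$ of $V$ in $M$ lifts along with it.

We use Alexander--Spanier cohomology with coefficients in $\ZZ_2$; see~\cite[Chapter~6]{Spa}. It agrees with singular cohomology on open subsets of Hilbert manifolds. For a compact pair $(X,A)$ it satisfies $H^*(X,A)=H_c^*(X\setminus A)$.

\subsection{Cohomology of barycenter spaces}
Let $\cP$ be the convex set of probability measures on $M'$. We metrize weak convergence by the norm $\|\cdot\|$ dual to the bounded Lipschitz functions for a Riemannian metric. Consider the compact subsets
\[
 B_k:=\Bigl\{\sum_{i=1}^kt_i\delta_{x_i}\in\cP : x_i\in V,\ t_i\ge0\Bigr\},\qquad
 S_k:=\Bigl\{\frac1k\sum_{i=1}^k\delta_{x_i} : x_i\in M'\Bigr\},
\]
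with $B_0:=\emptyset$. Thus $S_k$ is the $k$th symmetric product of $M'$. The set $P_k:=B_k\setminus B_{k-1}$ is a connected manifold of dimension $3k-1$, with the atoms and their weights as local coordinates. Let $o_k$ be the generator of $H_c^{3k-1}(P_k)\cong\ZZ_2$. For $\sigma\in P_k$, let $\bar\sigma\in S_k$ be the measure with the same atoms and equal weights.

Since $V$ is non-separating, some embedded loop in $M'$ meets $V$ transversally at a single point $v_0$. The loop has trivial normal bundle, as $M'$ is orientable. The Pontryagin--Thom construction gives a smooth map $g\colon M'\to\CP^1$ for which $[0:1]$ is a regular value whose preimage is this loop. Regard $\CP^k$ as the projective space of binary forms of degree $k$ in $X,Y$, and define
\[
 g_k\colon S_k\to\CP^k,\qquad \frac1k\sum_i\delta_{x_i}\mapsto\Bigl[\prod_i(a_iX+b_iY)\Bigr],\quad\text{where } g(x_i)=[a_i:b_i].
\]
Let $e_k\in H^2(P_k)$ be the pull-back of the hyperplane class under $\sigma\mapsto g_k(\bar\sigma)$. Denote by $\partial^*\colon H_c^*(P_{k-1})\to H_c^{*+1}(P_k)$ the connecting map of the triple $(B_k,B_{k-1},B_{k-2})$. The next lemma is a cohomological form of the key identity of~\cite{BC}.

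\begin{lemma}\label{lem:cup}
One has $e_1=o_1$, and $e_k\smile\partial^*o_{k-1}=o_k$ for $k\ge2$.
\end{lemma}

\begin{proof}
The coefficient of $X^k$ is $\prod_ia_i$. It vanishes precisely on
\[
 Z_k:=\{\sigma\in P_k : v_0\in\supp\sigma\}.
\]
The vanishing is transverse, because only one atom equals $v_0$ and $g|_V$ is a local diffeomorphism there. So $e_k$ is Poincar\'e dual to the closed submanifold $Z_k$. This proves the claim for $k=1$. For $k\ge2$, it reduces the claim to showing that $(\partial^*o_{k-1})|_{Z_k}$ evaluates to $1$ on $Z_k$.

Let $P'\subset P_{k-1}$ be the connected open set of measures with no atom at $v_0$. The map $(\sigma,s)\mapsto(1-s)\sigma+s\delta_{v_0}$ is a homeomorphism from $P'\times[0,1)$ onto $P'\cup Z_k$. Indeed, the weight at $v_0$ is continuous on $Z_k$, and it tends to zero along any sequence converging to a point of $P'$. Since $H_c^*(P'\times[0,1))=0$, the connecting map $H_c^{3k-4}(P')\to H_c^{3k-3}(Z_k)$ is an isomorphism, and both groups are $\ZZ_2$.

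Now $P'\cup Z_k$ is open in $P_{k-1}\cup Z_k$, which is closed in $P_{k-1}\cup P_k$. Connecting maps commute with extension by zero from open subsets and with restriction to closed subsets. The generator of $H_c^{3k-4}(P')$ extends to $o_{k-1}$. Hence $(\partial^*o_{k-1})|_{Z_k}$ is the generator of $H_c^{3k-3}(Z_k)$.
\end{proof}

\subsection{Test functions}
All constants in this subsection are computed in $M$, and so they do not depend on $M'$. For functions with $u_+\ne0$, set
\[
 \cJ(u):=\frac{E(u)^2}{Y_1^2\int u_+^4}.
\]
Shrink $\rho_0$ so that $\kappa_x$ has image in $N$ for all $x\in V$. Fix a non-negative cutoff function $\chi(\rho)$, compactly supported in $\{\rho<\rho_0\}$ and equal to $1$ near the origin. For $x\in V$ let
\[
 \varphi_{x,\mu}:=\frac{(\chi U_\mu)\circ\kappa_x^{-1}}{\|\chi U_\mu\|_{L^4}},
\]
extended by zero. This is well defined because $\chi U_\mu$ is invariant under rotations of $z$. It is smooth in $(x,\mu)$ and satisfies $\int\varphi_{x,\mu}^4=1$. Moreover, $\varphi_{x,\mu}^4\vol_\theta\to\delta_x$ as $\mu\to0$, uniformly in $x$.

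\begin{lemma}\label{lem:bubble}
There are $C_1,c_1,r_1>0$ such that the following hold for $x,y\in V$ and $0<\mu\le r\le r_1$:
\begin{gather}
 E(\varphi_{x,\mu})^2\le Y_1^2\bigl(1+\ell(\mu)\bigr),\quad\text{where } \ell(\mu):=C_1\mu^{19/10};\label{eq:loss}\\
 \int\varphi_{x,\mu}^2\varphi_{y,\mu}^2\ge c_1\mu^4r^{-4}\quad\text{if } d(x,y)\le r.\label{eq:gain}
\end{gather}
\end{lemma}

\begin{proof}
Put $v:=\chi U_\mu$. By \eqref{eq:quantum} and the decay of $U_\mu$, we have $E_0(v)=Y_1^2+O(\mu^2)$ and $\int v^4=Y_1^2+O(\mu^4)$. The map $(t,z)\mapsto(t,-z)$ preserves $v$, the products $X_av\,X_bv$, and the volume, but it changes the sign of $l_x^{ab}$. So the linear terms in \eqref{eq:metric} integrate to zero, and
\[
 |E(v)-E_0(v)|\le C\int\bigl(\rho^2|dv|_0^2+v^2\bigr)\le C\mu^2\int_0^{\rho_0}\frac{\rho^3\,d\rho}{(\mu+\rho)^4}\le C\mu^2\log\frac1\mu .
\]
This gives \eqref{eq:loss}. If $d(x,y)\le r$, then both $\varphi_{x,\mu}$ and $\varphi_{y,\mu}$ are at least $c\mu r^{-2}$ on the $d$-ball of radius $r$ about $x$. That ball has volume at least $cr^4$, which gives \eqref{eq:gain}.
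\end{proof}

For $\sigma=\sum_{i=1}^kt_i\delta_{x_i}\in B_k$, write $\varphi_i=\varphi_{x_i,\mu}$ and define
\[
 u_{\sigma,\mu}:=\Bigl(\int_V\varphi_{x,\mu}^2\,d\sigma(x)\Bigr)^{1/2}=\Bigl(\sum_it_i\varphi_i^2\Bigr)^{1/2}.
\]
This is the length of the smooth vector-valued function $w=(\sqrt{t_i}\,\varphi_i)_i$, so it is Lipschitz and $|du_{\sigma,\mu}|\le|dw|$. The components of $w$ are non-negative, so $dw=0$ wherever $w=0$. Therefore $du_{\sigma,\mu}$ depends continuously on $(t_i,x_i,\mu)$ at each point. By dominated convergence, $u_{\sigma,\mu}\in\cS(M')$ depends continuously on $(\sigma,\mu)$.

The gradient bound gives the classical convexity inequality $E(u_{\sigma,\mu})\le\sum_it_iE(\varphi_i)$. Hence
\begin{equation}\label{eq:J}
 \cJ(u_{\sigma,\mu})\le\frac{1+\ell(\mu)}{\int u_{\sigma,\mu}^4},
\end{equation}
while
\begin{equation}\label{eq:L4}
 \int u_{\sigma,\mu}^4=\frac1k+\sum_i\Bigl(t_i-\frac1k\Bigr)^2+\sum_{i\ne j}t_it_j\int\varphi_i^2\varphi_j^2 .
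\end{equation}

\begin{proposition}\label{prop:test}
There are an integer $K\ge2$ and a number $\mu_0>0$, independent of $M'$, such that
\begin{itemize}
\item[(i)] $\cJ(u_{\sigma,\mu})\le k(1+\ell(\mu))<k+\frac12$ for $1\le k\le K$, $\sigma\in B_k$, and $0<\mu\le\mu_0$;
\item[(ii)] $\cJ(u_{\sigma,\mu_0})<K$ for all $\sigma\in B_K$.
\end{itemize}
\end{proposition}

\begin{proof}
For small $r$, take a maximal $(r/2)$-separated subset of $(V,d)$. The $d$-balls of radius $r/4$ about its points are disjoint, and each has volume at least $cr^4$. They lie in a Riemannian neighborhood of $V$ of width $O(r)$, whose volume is $O(r)$. Hence $V$ can be partitioned into $m\le Cr^{-3}$ sets $V_1,\dots,V_m$ of $d$-diameter at most $r$.

Take $r:=\mu_0^{3/5}$ and $K:=2m$, and put $\beta:=c_1\mu_0^4r^{-4}=c_1\mu_0^{8/5}$. Then $K\ell(\mu_0)=O(\mu_0^{1/10})$. We can therefore fix $\mu_0$ so small that
\[
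 K\ell(\mu_0)<\tfrac12,\qquad \ell(\mu_0)<\beta<1 .
\]
Part (i) now follows from \eqref{eq:J} and \eqref{eq:L4}. For (ii), apply \eqref{eq:gain} to the pairs of points that lie in the same $V_a$, and then the Cauchy--Schwarz inequality:
\[
 \int u_{\sigma,\mu_0}^4\ge(1-\beta)\sum_{i=1}^Kt_i^2+\beta\sum_{a=1}^m\sigma(V_a)^2\ge\frac{1-\beta}K+\frac\beta m=\frac{1+\beta}K .
\]
By \eqref{eq:J}, $\cJ(u_{\sigma,\mu_0})\le K(1+\ell(\mu_0))/(1+\beta)<K$.
\end{proof}

\section{Contact forms of bounded volume}\label{sec:three}

We prove Theorem~\ref{thm:three} with $C=(K+1)Y_1^2$. Throughout this section we assume, for a contradiction, that
\begin{equation}\label{eq:none}
 Lv=v^3\text{ has no positive solution on $M'$ with }\int v^4\le(K+1)Y_1^2 .
\end{equation}
Constants may now depend on $M'$.

\subsection{Palais--Smale sequences}
Let $\Sigma:=\{u\in\cS(M') : E(u)=1,\ u_+\ne0\}$. The gradient of $\cJ$ on this Hilbert manifold is
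\[
 \nabla\cJ(u)=4\cJ(u)\bigl(u-Y_1^2\cJ(u)L^{-1}u_+^3\bigr).
\]
It is bounded and Lipschitz on each sublevel set $\{\cJ\le c\}$, and these sets are complete. So the negative gradient flow $F_t$ exists for all $t\ge0$. By the Sobolev inequality, $\cJ$ has a positive lower bound. Set
\[
 \nu(u):=\frac{u_+^4\vol_\theta}{\int u_+^4}\in\cP .
\]
The map $\nu$ is Lipschitz on sublevel sets of $\cJ$.

The next lemma is a weak form of Struwe's decomposition~\cite{Str}; see~\cite{Cit,Gam} for the subelliptic setting. We include a proof of the version that we need.

\begin{lemma}\label{lem:PS}
Suppose that $u_j\in\Sigma$, $\cJ(u_j)\to c\le K+1$, and $\nabla\cJ(u_j)\to0$. Then $c$ is a positive integer, and a subsequence of $\nu(u_j)$ converges to a point of $S_c$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Call a bounded sequence $(v_j)$ in $\cS(M')$ or $\cS(\HH^3)$ \emph{almost critical} if $Lv_j-(v_j)_+^3\to0$ in the dual space. Its weak limit $v$ solves $Lv=v_+^3$, and testing against $v_-$ shows that $v\ge0$. By the Brezis--Lieb lemma~\cite{BL} and its usual companion for the nonlinearity,
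\[
 (v_j)_+^4-(v_j-v)_+^4\to v^4\ \text{in }L^1,\qquad (v_j)_+^3-(v_j-v)_+^3\to v^3\ \text{in }L^{4/3}.
\]
In particular, $v_j-v$ is again almost critical.

\emph{Step 1.} Let $z_j\rightharpoonup0$ be almost critical, and let $\chi$ be smooth with compact support. Since $z_j\to0$ in $L^2_{\mathrm{loc}}$, testing against $\chi^2z_j$ gives
\[
 E(\chi z_j)=\int\chi^2(z_j)_+^4+o(1)\le\Bigl(\int_{\supp\chi}(z_j)_+^4\Bigr)^{1/2}\|\chi z_j\|_{L^4}^2+o(1).
\]
By the Sobolev inequality, there is $\eps_0>0$ such that $\chi z_j\to0$ strongly whenever $\limsup\int_{\supp\chi}(z_j)_+^4\le\eps_0$.

\emph{Step 2.} If $(w_j)$ is almost critical on $\HH^3$ and $\int(w_j)_+^4\to a$, then $a\in Y_1^2\ZZ$. To see this, suppose that $a>0$ and fix $0<\eps<\min\{a,\eps_0\}$. After left translations and dilations, we may assume that
\[
 \sup_{\xi}\int_{B(\xi,1)}(w_j)_+^4=\int_{B(0,1)}(w_j)_+^4=\eps ,
\]
where $B(\xi,1)$ is the unit gauge ball about $\xi$. Let $w\ge0$ be the weak limit. Since $(w_j-w)_+\le(w_j)_+$, Step~1 shows that $w_j\to w$ in $L^4_{\mathrm{loc}}$. Thus $w\ne0$, and $\int w^4=Y_1^2$ by \eqref{eq:quantum}. The sequence $w_j-w$ satisfies the same hypotheses with $a-Y_1^2\ge0$ in place of $a$. Iterating, we reach $0$ after finitely many steps.

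\emph{Step 3.} The sequence $v_j:=Y_1\cJ(u_j)^{1/2}u_j$ is almost critical on $M'$, and $\int(v_j)_+^4\to cY_1^2>0$. Its weak limit is zero by \eqref{eq:none}. Let $\lambda$ be the weak limit of the measures $(v_j)_+^4\vol_\theta$, and let $A$ be the finite set of points of $\lambda$-mass at least $\eps_0$. By Step~1, $v_j\to0$ strongly on compact subsets of $M'\setminus A$. Thus $\lambda$ is supported on $A$.

Fix $x\in A$ and work in the chart $\kappa_x$. Take cutoff functions $\chi,\chi'$ whose supports contain no other point of $A$, with $\chi=1$ near $x$ and $\chi'=1$ near $\supp\chi$. Put $w_j:=\chi v_j$. Then $w_j\to0$ in $L^2$, and the measures $|dw_j|^2$ concentrate at $x$, where the two Levi forms agree. Also $\chi'(v_j-w_j)\to0$ strongly. Hence, uniformly for $\psi$ in the unit ball of $\cS(\HH^3)$,
\[
 E_0(w_j,\psi)=E(w_j,\chi'\psi)+o(1)=E(v_j,\chi'\psi)+o(1)=\int(w_j)_+^3\psi+o(1).
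\]
So $(w_j)$ is almost critical on $\HH^3$, and Step~2 gives $\lambda(\{x\})\in Y_1^2\ZZ$. Therefore $c$ is a positive integer and $\lambda/(cY_1^2)\in S_c$.
\end{proof}

\subsection{Sublevel sets}
For $0\le k\le K$ put $W_k:=\{u\in\Sigma : \cJ(u)<k+\frac12\}$. Every trajectory of $F_t$ contains a sequence $u_j$, at times tending to infinity, with $\nabla\cJ(u_j)\to0$. By Lemma~\ref{lem:PS}, $\cJ$ decreases to a positive integer along every trajectory in $W_K$. In particular, $W_0=\emptyset$.

We use the following observation. Let $O\subset O'$ be open and forward invariant, and suppose that every trajectory starting in $O'$ enters $O$. Then each compact subset of $O'$ is carried into $O$ in finite time, and so $H^*(O',O)=0$. For example,
\begin{equation}\label{eq:vanish}
 H^*(\{\cJ<a\},W_{k-1})=0\qquad\text{for } 1\le k\le K \text{ and } k-\tfrac12\le a\le k .
\end{equation}

For $0<\mu\le\mu_0$ define $f_\mu(\sigma):=u_{\sigma,\mu}/E(u_{\sigma,\mu})^{1/2}$. By Proposition~\ref{prop:test}(i), $f_\mu(B_k)\subset W_k$ for all $k\le K$. The induced maps
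\[
 f^*\colon H^*(W_k,W_{k-1})\to H^*(B_k,B_{k-1})=H_c^*(P_k)
\]
do not depend on $\mu$, by homotopy invariance.

\begin{proposition}\label{prop:module}
For $1\le k\le K$, the image of $f^*$ in $H_c^*(P_k)$ is closed under multiplication by $e_k$.
\end{proposition}

\begin{proof}
Since $\CP^k$ is an absolute neighborhood retract, $g_k$ extends to a continuous map $\hat g_k$ on the $2\eta$-neighborhood of $S_k$ in $\cP$, for some $\eta>0$. Let $h(u)$ be the distance from $\nu(u)$ to $S_k$, and let $\Lambda$ be a Lipschitz constant for $h$ on $W_k$. By Lemma~\ref{lem:PS}, there is $b>0$ such that
\[
 \|\nabla\cJ\|\ge b\qquad\text{on }\{|\cJ-k|\le\tfrac12,\ h\ge\eta\}.
\]

We first choose $\eps$ and $\mu$. Let $0<\eps<\min\{\frac14,b\eta/(2\Lambda)\}$ and $k\ell(\mu)<\eps$. Suppose that $\sigma\in B_k$ and $\cJ(f_\mu(\sigma))>k-2\eps$. Then $\sigma\in P_k$, because $f_\mu(B_{k-1})\subset W_{k-1}$. By \eqref{eq:J}, the two sums on the right side of \eqref{eq:L4} are $O(\eps)$. Hence $\nu(f_\mu(\sigma))$ differs from $\frac1k\sum_i\varphi_i^4\vol_\theta$ by $O(\sqrt\eps)$ in total variation, with a constant depending only on $k$. Fixing first $\eps$ and then $\mu$ small enough, we obtain
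\begin{equation}\label{eq:close}
 \|\nu(f_\mu(\sigma))-\bar\sigma\|<\eta\qquad\text{on } P^\circ:=\{\sigma\in B_k : \cJ(f_\mu(\sigma))>k-2\eps\}.
\end{equation}
The set $P^\circ$ is open in $P_k$. It contains the compact set
\[
 Q:=\{\sigma\in B_k : \cJ(f_\mu(\sigma))\ge k-\eps\}.
\]

Next we localize the pair $(W_k,W_{k-1})$. Define open subsets of $W_k$ by
\begin{gather*}
 \cD:=\{\cJ<k-\eps\},\qquad \cB:=\{\cJ<k+\eps,\ h<\eta\},\\
 \cA:=\cD\cup\bigcup_{t\ge0}F_t(\cB),\qquad \cA^\circ:=\cA\cap\{h<2\eta\}.
\end{gather*}
The set $\cA$ is forward invariant. A trajectory in $W_k$ enters $\cD$ if its limiting level is less than $k$. Otherwise it enters $\cB$, by Lemma~\ref{lem:PS}. Thus $H^*(W_k,\cA)=0$.

Consider a trajectory that starts in $\cB$ and reaches $\{h\ge2\eta\}$ while $\cJ\ge k-\eps$. It contains an arc of length at least $\eta/\Lambda$ in $\{h\ge\eta\}$. Along this arc $\cJ$ drops by at least $b\eta/\Lambda>2\eps$, which is impossible. Hence $\cA=\cA^\circ\cup\cD$. By \eqref{eq:vanish} and excision, the inclusions induce isomorphisms
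\begin{equation}\label{eq:iso}
 H^*(W_k,W_{k-1})\cong H^*(W_k,\cD)\cong H^*(\cA,\cD)\cong H^*(\cA^\circ,\cA^\circ\cap\cD).
\end{equation}

By Proposition~\ref{prop:test}(i), $\cJ\circ f_\mu<k+\eps$ on $B_k$. Together with \eqref{eq:close}, this gives $f_\mu(P^\circ)\subset\cB\subset\cA^\circ$. Also $f_\mu(B_k\setminus Q)\subset\cD$. So under \eqref{eq:iso} the map $f^*$ becomes the composite
\[
 H^*(\cA^\circ,\cA^\circ\cap\cD)\xrightarrow{\ f_\mu^*\ }H^*(P^\circ,P^\circ\setminus Q)\cong H^*(P_k,P_k\setminus Q)\longrightarrow H_c^*(P_k).
\]
The last two maps are $H^*(P_k)$-linear. Let $\omega\in H^2(\cA^\circ)$ be the pull-back of the hyperplane class under $\hat g_k\circ\nu$. For $\sigma\in P^\circ$, the segment from $\nu(f_\mu(\sigma))$ to $\bar\sigma$ lies in the domain of $\hat g_k$, by \eqref{eq:close}. Hence $f_\mu^*\omega=e_k|_{P^\circ}$. It follows that $f^*(\omega\smile\zeta)=e_k\smile f^*\zeta$ for every $\zeta\in H^*(\cA^\circ,\cA^\circ\cap\cD)$.
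\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Under the assumption \eqref{eq:none}, we show by induction that $o_k$ is in the image of $f^*$ for $1\le k\le K$. For $k=1$ the image contains $1\in H^0(V)$, because $W_0=\emptyset$. So it contains $e_1=o_1$, by Proposition~\ref{prop:module}.

Suppose that $o_{k-1}=f^*\xi$. Apply to $\xi$ the connecting map of the triple $(W_k,W_{k-1},W_{k-2})$. By naturality, $\partial^*o_{k-1}$ is in the image of $f^*$. By Proposition~\ref{prop:module} and Lemma~\ref{lem:cup}, so is $o_k$.

Thus $f^*\ne0$ for $k=K$. However, Proposition~\ref{prop:test}(ii) shows that $f_{\mu_0}$ maps $(B_K,B_{K-1})$ into $(\{\cJ<K\},W_{K-1})$, whose cohomology vanishes by \eqref{eq:vanish}. This is a contradiction. Hence there is a positive solution of $Lv=v^3$ on $M'$ with $\int v^4\le(K+1)Y_1^2$, and we take $\theta':=v^2\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

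The following proposition is the argument of~\cite[Section~6]{CT}, with minimality replaced by a volume bound.

\begin{proposition}\label{prop:nonhom}
Let $M$ be compact, connected, and strictly pseudoconvex, with $Y(M)>0$. Let $M_j$ be finite connected covers of degrees $d_j\to\infty$. Suppose that $M_j$ carries a contact form $\theta_j$ with $R_{\theta_j}=1$ and $\Vol_{\theta_j}(M_j)\le C$, where $C$ is independent of $j$. Then the lifts $\tilde\theta_j$ to $\wM$ represent infinitely many homothety classes.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, there are CR automorphisms $\Phi_j$ of $\wM$ such that $\Phi_j^*\tilde\theta_1$ is a constant multiple of $\tilde\theta_j$. The constant is $1$, since both forms have scalar curvature $1$.

Take a ball $B\subset\wM$ that projects injectively to $M$, and a point $x_0\in B$. The translates of $B$ project onto $d_j$ disjoint balls in $M_j$. So there is $\tau_j\in\pi_1(M)$ with $\Vol_{\tilde\theta_j}(\tau_jB)\le C/d_j$. Since $M_1$ is compact, there are $\sigma_j\in\pi_1(M_1)$ such that the maps $\Psi_j:=\sigma_j\Phi_j\tau_j$ send $x_0$ into a fixed compact set. As $\sigma_j$ preserves $\tilde\theta_1$,
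\[
 \Vol_{\tilde\theta_1}(\Psi_jB)=\Vol_{\tilde\theta_j}(\tau_jB)\to0 .
\]

If the CR automorphism group acted properly, a subsequence of $(\Psi_j)$ would converge locally uniformly to a diffeomorphism $\Psi$. By degree theory, $\Psi_jB$ would then contain a fixed neighborhood of $\Psi(x_0)$ for all large $j$, contrary to the last display. So the action is not proper. Since $\wM$ is non-compact, Theorem~\ref{thm:schoen} shows that it is the Heisenberg group. Lemma~\ref{lem:nil} now gives $Y(M)=0$, a contradiction.
\end{proof}

In dimension three we also need the virtual positivity of the first Betti number.

\begin{theorem}[Agol~\cite{Agol}; see~\cite{AFW}]\label{thm:agol}
A closed, connected, orientable three-manifold with infinite fundamental group has a finite cover with positive first Betti number.
\end{theorem}

For aspherical manifolds this combines Agol's theorem, geometrization, and earlier results in the non-hyperbolic cases. The general case follows from the prime decomposition: the fundamental group either surjects onto that of an aspherical summand or is virtually free.

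\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to construct covers and contact forms as in Proposition~\ref{prop:nonhom}.

Suppose that $n=1$. In both (i) and (ii) the group $\pi_1(M)$ is infinite. By Theorem~\ref{thm:agol}, there is a finite connected cover $M_0$ with $b_1(M_0)>0$, and $Y(M_0)>0$. Take a smooth map $M_0\to S^1$ that is non-trivial on $H_1$. A regular fiber is non-zero in homology, so it has a non-separating component $V$, which is two-sided. Cut $M_0$ along $V$ and glue $j$ copies of the result cyclically. This gives a connected $j$-fold cover $M_j$ of $M_0$ in which $V$ has a non-separating lift. Theorem~\ref{thm:three}, applied to $(M_0,V)$, provides the forms $\theta_j$.

Suppose that $n\ge2$. In case (ii), the developing map is injective by Theorems~\ref{thm:CCY} and~\ref{thm:five}. The holonomy therefore embeds $\pi_1(M)$ in the linear group $PU(n+1,1)$. By Mal'cev's theorem, a finitely generated linear group is residually finite, so (i) holds as well. By (i), there are finite connected covers $M_j$ with degrees tending to infinity. Each has $Y(M_j)>0$ and, by Corollary~\ref{cor:minimizer}, a minimizer $\theta_j$. Scale it so that $R_{\theta_j}=1$. Then $\Vol_{\theta_j}(M_j)=Y(M_j)^{n+1}\le Y_n^{n+1}$.
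\end{proof}

\section{Applications}\label{sec:app}

\subsection{Application 1: A dichotomy for periodic contact forms}

\begin{corollary}\label{cor:dichotomy}
Let $M$ be a compact, connected, strictly pseudoconvex CR manifold satisfying \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:main}. The number of homothety classes of periodic contact forms on $\wM$ with constant Tanaka--Webster scalar curvature is one if $Y(M)\le0$, and infinite if $Y(M)>0$.
\end{corollary}

\begin{proof}
The positive case is Theorem~\ref{thm:main}. If $Y(M)\le0$, then a solution exists by Theorem~\ref{thm:JL}. Any two periodic solutions descend to a common finite cover, whose CR Yamabe constant is non-positive. They are proportional by the uniqueness theorem of Jerison and Lee~\cite[Theorem~7.1]{JL87}.
\end{proof}

\subsection{Application 2: Non-embeddable three-manifolds}
Let $M$ be a compact strictly pseudoconvex CR three-manifold with $Y(M)>0$ and infinite fundamental group. An example is the quotient of $\HH^3\setminus\{0\}$ by a dilation, which is diffeomorphic to $S^1\times S^2$. Positivity of $R_\theta$ persists under $C^\infty$-small deformations of the CR structure. By a theorem of Jacobowitz and Treves~\cite{JT}, there are arbitrarily small deformations that are not even locally embeddable at some point. No finite cover of such a deformation is embeddable, so the theorem of~\cite{CT} applies to none of these covers. Theorem~\ref{thm:main} gives $\#\cM(\wM)=\infty$ for every sufficiently small deformation.

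\begin{thebibliography}{ACPW}

\bibitem[Afe]{Afe} C.~Afeltra, \emph{Singular periodic solutions to a critical equation in the Heisenberg group}, Pacific J. Math. \textbf{305} (2020).

\bibitem[Ago]{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[ACPW]{ACPW} J.~H. Andrade, J.~S. Case, P.~Piccione, and J.~Wei, \emph{Nonhomothetic complete periodic metrics with constant scalar curvature}, arXiv:2510.04351.

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem[Aub]{Aub} T.~Aubin, \emph{The scalar curvature}, in Differential geometry and relativity, Reidel, 1976, 5--18.

\bibitem[BB]{BB} A.~Bahri and H.~Brezis, \emph{Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent}, in Topics in geometry, Birkh\"auser, 1996, 1--100.

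\bibitem[BC]{BC} A.~Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem[BP]{BP} R.~G. Bettiol and P.~Piccione, \emph{Infinitely many solutions to the Yamabe problem on noncompact manifolds}, Ann. Inst. Fourier \textbf{68} (2018), 589--609.

\bibitem[BL]{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem[CT]{CT} J.~S. Case and Y.~Takeuchi, \emph{Non-homothetic complete periodic contact forms with constant Tanaka--Webster scalar curvature}, arXiv:2602.03241.

\bibitem[Che]{Cheng} J.-H. Cheng, \emph{Positive mass theorem and the Yamabe equation on CR manifolds}, arXiv:2606.19801.

\bibitem[CC]{CC} J.-H. Cheng and H.-L. Chiu, \emph{Positive mass theorem and the CR Yamabe equation on 5-dimensional contact spin manifolds}, Adv. Math. \textbf{404} (2022).

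\bibitem[CCY]{CCY} J.-H. Cheng, H.-L. Chiu, and P.~Yang, \emph{Uniformization of spherical CR manifolds}, Adv. Math. \textbf{255} (2014), 182--216; arXiv:1301.1133.

\bibitem[CMY1]{CMY17} J.-H. Cheng, A.~Malchiodi, and P.~Yang, \emph{A positive mass theorem in three dimensional Cauchy--Riemann geometry}, Adv. Math. \textbf{308} (2017), 276--347.

\bibitem[CMY2]{CMY23} J.-H. Cheng, A.~Malchiodi, and P.~Yang, \emph{On the Sobolev quotient of three-dimensional CR manifolds}, Rev. Mat. Iberoam. \textbf{39} (2023).

\bibitem[Cit]{Cit} G.~Citti, \emph{Semilinear Dirichlet problem involving critical exponent for the Kohn Laplacian}, Ann. Mat. Pura Appl. \textbf{169} (1995), 375--392.

\bibitem[Gam]{Gam} N.~Gamara, \emph{The CR Yamabe conjecture---the case $n=1$}, J. Eur. Math. Soc. \textbf{3} (2001), 105--137.

\bibitem[GY]{GY} N.~Gamara and R.~Yacoub, \emph{CR Yamabe conjecture---the conformally flat case}, Pacific J. Math. \textbf{201} (2001), 121--175.

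\bibitem[GMM]{GMM} C.~Guidi, A.~Maalaoui, and V.~Martino, \emph{Singular CR structures of constant Webster curvature and applications}, Math. Nachr. \textbf{297} (2024).

\bibitem[JT]{JT} H.~Jacobowitz and F.~Treves, \emph{Non-realizable CR structures}, Invent. Math. \textbf{66} (1982), 231--249.

\bibitem[JL1]{JL87} D.~Jerison and J.~M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. \textbf{25} (1987), 167--197.

\bibitem[JL2]{JL88} D.~Jerison and J.~M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. \textbf{1} (1988), 1--13.

\bibitem[JL3]{JL89} D.~Jerison and J.~M. Lee, \emph{Intrinsic CR normal coordinates and the CR Yamabe problem}, J. Differential Geom. \textbf{29} (1989), 303--343.

\bibitem[Sch]{Sch} R.~Schoen, \emph{On the conformal and CR automorphism groups}, Geom. Funct. Anal. \textbf{5} (1995), 464--481.

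\bibitem[SY]{SY} R.~Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem[Spa]{Spa} E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem[Str]{Str} M.~Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

\bibitem[Tak]{Tak} Y.~Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020), 3417--3438.

\end{thebibliography}

\end{document}
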